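# Exceptional points of planar random walk by conditioning the Ray–Knight identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Biskup and Lee found the scaling limits of the thick, thin, light and avoided points of a discrete-time random walk in a wired planar domain. We give a short proof of their theorems, including the local structure, for all admissible domains and all starting points. The main step is a conditional expectation in the second Ray–Knight identity. We use no result from their paper or from the earlier paper of Abe and Biskup on which it rests.

## 1. Statement and background

### 1.1 Setting

Let $D\subset\mathbb R^2$ be a bounded open set with finitely many components. Assume that $\partial D$ has finitely many components, each of positive diameter. Let $D_N\subset\mathbb Z^2$ satisfy, for every $\delta>0$ and all large $N$,
$$\{x: d_\infty(x/N,D^c)>\delta\}\subset D_N\subset\{x: d_\infty(x/N,D^c)>1/N\}.$$
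Fuse the vertices outside $D_N$ into one vertex $\varrho$, and let $d_N=4|D_N|+\deg\varrho$ be the total degree. The inclusions show that the proportion of $x\in D_N$ with $d_\infty(x/N,D^c)\le\delta$ tends to zero as $N\to\infty$ and then $\delta\to0$. They also give $d_N\sim4|D_N|\sim4N^2|D|$, where $|D|$ is the area of $D$.

Put $g=1/(2\pi)$ and $\alpha=2/\sqrt g$. Fix $\theta>0$, times $t_N\sim2g\theta(\log N)^2$ and arbitrary points $x_N\in D_N$. For the discrete-time simple random walk $X$ on $D_N\cup\{\varrho\}$ started at $x_N$, set
$$T_N=\lfloor t_Nd_N\rfloor,\qquad L(x)=\tfrac14\#\{0\le k\le T_N:X_k=x\},$$
with $L=0$ off $D_N$.

We use the following Gaussian objects.

- $G_N(x,y)$ is one quarter of the expected number of visits to $y$ by the walk from $x$ before it hits $\varrho$. The discrete Gaussian free field (DGFF) is the centred Gaussian field with covariance $G_N$.
- $\Phi$ is the continuum free field in $D$. Its covariance is the Dirichlet Green function $\widehat G$, with singularity $-g\log|x-y|$.
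- $\mathfrak a$ is the potential kernel of $\mathbb Z^2$, with $\mathfrak a(z)\sim g\log|z|$. The pinned field $\phi$ is centred Gaussian with covariance $\mathfrak a(z)+\mathfrak a(w)-\mathfrak a(z-w)$.

Let $Y=\langle\Phi,1\rangle/|D|$ be the average of $\Phi$, and put
$$\sigma_D^2=\operatorname{Var}Y=\frac1{|D|^2}\iint\widehat G,\qquad \mathfrak d(x)=\frac1{|D|\sigma_D^2}\int_D\widehat G(x,y)\,dy.$$
(The 2019 version of [ABL] omits the factor $|D|^{-2}$ in $\sigma_D^2$. This is a misprint, since there too $Y$ is the limit of the average of the DGFF.)

Throughout, $\Lambda\subset\mathbb Z^2$ is a finite set containing $0$. For a field $\varphi$ we write $\varphi_{x+\Lambda}=(\varphi_{x+z})_{z\in\Lambda}$. For $\gamma\in\mathbb R$, define a measure on $\mathbb R^\Lambda$ by
$$m_\gamma(F)=\int_{\mathbb R}e^{-\gamma v}\,E F\big((v-\phi_z-\gamma\mathfrak a(z))_{z\in\Lambda}\big)\,dv.$$

### 1.2 The Gaussian theorem

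The limits in [ABL] are defined through a theorem of Biskup and Louidor. Let $0<|\lambda|<1$ and $\gamma=\alpha\lambda$. Let $M_\gamma$ be the Gaussian multiplicative chaos "$e^{\gamma\Phi}$", which is a measurable function of $\Phi$. Normalise it by
$$EM_\gamma(dx)=\mathfrak c(|\lambda|)\,\mathrm{rad}_D(x)^{2\lambda^2}dx.$$
Here $\log\mathrm{rad}_D(x)$ is the average of $\log|x-\cdot|$ under harmonic measure from $x$, and $\mathfrak c(|\lambda|)>0$ is the constant for which the next theorem holds.

For a DGFF $h$ and a sequence $\hat a=\hat a_N\sim2\sqrt g\,\lambda\log N$, put
$$K_N=\frac{N^2}{\sqrt{\log N}}e^{-\hat a^2/(2g\log N)},\qquad \eta_N=\frac1{K_N}\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{h_{x+\Lambda}-\hat a}.$$

**Theorem BL** ([BL, Theorems 2.1 and 2.5, Corollary 2.2]). *Let $H(x,v)$ be bounded and continuous, and vanish for large $|v_0|$. Then the variables $\eta_N(H)$ are uniformly integrable and converge in law to $(M_\gamma\otimes m_\gamma)(H)$.*

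It is stated there for $\lambda>0$. The symmetry $h\mapsto-h$ gives $\lambda<0$.

For $\lambda>0$, [ABL] writes $\mathfrak c(\lambda)Z^D_\lambda$ for $M_\gamma$. It writes $\mathfrak c(\lambda)Z^{D,0}_\lambda$ for the measure that replaces $M_\gamma$ when $h$ is conditioned to have sum zero. We prove the existence of this measure in Section 6.

### 1.3 The theorem

There are two regimes.

**(A) Thick points ($\lambda>0$) and thin points ($\lambda<0$).** Let $0<|\lambda|<1$, $\lambda>-\sqrt\theta$ and $a_N\sim2g(\sqrt\theta+\lambda)^2(\log N)^2$. Put
$$u_x=\frac{L(x)-a_N}{\sqrt{2a_N}},\qquad W_N=\frac{N^2}{\sqrt{\log N}}\exp\Big(-\frac{(\sqrt{2a_N}-\sqrt{2t_N})^2}{2g\log N}\Big).$$
Let $(n_z)$ be i.i.d. $\mathcal N(0,\frac18)$. Let $\tilde\phi$ be an independent centred Gaussian field such that $(\tilde\phi_z+n_0-n_z)_z$ has the law of $\phi$. With $\psi_z=\tilde\phi_z+\gamma\mathfrak a(z)-\frac\gamma81_{z\ne0}$, define
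$$\mu(F)=\sqrt{\frac{\sqrt\theta}{\sqrt\theta+\lambda}}\;e^{-\gamma^2/16}\int_{\mathbb R}e^{-\gamma v}\,EF\big((v-\psi_z)_{z\in\Lambda}\big)\,dv.\tag{1}$$

**(B) Light and avoided points.** Let $\theta<1$, $\lambda=-\sqrt\theta$ and $a_N=0$. Put
$$u_x=L(x),\qquad W_N=N^2e^{-t_N/(g\log N)}.$$
For $s\in(0,\infty)^\Lambda$, write $F_s(v)=\exp(-\frac12\sum_zs_zv_z^2)$ and $\Pi_s(u)=\prod_z(1+s_z/4)^{-4u_z}$. Let $\mu$ be the measure on $(\frac14\mathbb N_0)^\Lambda$ with generating function
$$\mu(\Pi_s)=m_\gamma(F_s)/m_0(F_s).\tag{2}$$

The existence of $\tilde\phi$ in (A) and of $\mu$ in (B) is part of the proof. In both regimes let $\epsilon=\operatorname{sign}\lambda$ and
$$\zeta_N=\frac1{W_N}\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{u_{x+\Lambda}}.$$
A *test function* is a bounded continuous $H(x,u)$ on $\overline D\times\mathbb R^\Lambda$ that vanishes when $\epsilon u_0\le-k$, for some $k$.

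**Theorem.** *The walks and $\Phi$ can be coupled, in a way that does not depend on $\lambda$, $a_N$ or $\Lambda$, so that in both regimes and for every test function $H$,*
$$\zeta_N(H)\longrightarrow e^{-\gamma Y}(M_\gamma\otimes\mu)(H)\quad\text{in probability.}\tag{3}$$
*Moreover, with $Y$ and $Z^{D,0}_{|\lambda|}$ independent on the right,*
$$e^{-\gamma Y}M_\gamma(dx)\overset{\rm law}=\mathfrak c(|\lambda|)\,e^{\alpha|\lambda|(\mathfrak d(x)-1)Y}Z^{D,0}_{|\lambda|}(dx).\tag{4}$$

For $\Lambda=\{0\}$, regime (A) gives Theorems 2.3 and 2.4 of [ABL], on thick and thin points. In regime (B), formula (2) becomes
$$\mu=\sum_{n\ge0}q_n\delta_{n/4},\qquad\sum_{n\ge0}q_n(1+s/4)^{-n}=e^{\alpha^2\theta/(2s)}.$$
This gives their Theorem 2.5 on light points, where the factor $\sqrt{2\pi g}$ equals $1$. Since $q_0=1$, it also gives their Theorem 2.6 on avoided points.

For general $\Lambda$, regime (A) in the coordinates $(u_0,u_0-u_z)$ is their Theorem 2.7 on local structure. Section 6 deduces their Theorems 2.1, 2.2 and 2.8.

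### 1.4 Previous work and what is new

Abe and Biskup [AB] combined Theorem BL with the second Ray–Knight theorem. They treated the continuous-time walk started at $\varrho$ and stopped at a given local time at $\varrho$.

Abe, Biskup and Lee [ABL] proved the results above, as convergence in law, by building on [AB] in six stages:

1. a uniqueness theorem for multiplicative chaos, via backward uniqueness for the heat equation;
2. a rerun of [AB] that also tracks the total time;
3. conversion to a fixed time;
4. a change of starting point;
5. conversion to discrete time;
6. further estimates for the local structure.

I know of no other proof. The notes [B2] present the avoided points in the parametrisation of [AB]. Louidor and Saglietti [LS] treat the cover time itself, a critical case not considered here.

The proof below has the same two main inputs as [AB] and [ABL], namely Theorem BL and the Ray–Knight theorem. Three observations shorten everything else.

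- **The Gaussian limit can be made an $L^1$ limit that is measurable with respect to the conditioning.** We condition on $\Phi$ and the discrete path. This averages out the auxiliary field and the exponential holding times together, and leaves the limit unchanged. One deconvolution then replaces the two in [AB] and [ABL].
- **Limits in probability are automatically joint.** We need not track the total time or identify a law through a uniqueness theorem for chaos.
- **A walk from $x_N$ of fixed length is a random time window of the walk from $\varrho$.** One monotone comparison handles both ends of the window. In the coordinates $u_{x+\Lambda}$ it also handles the local structure.

The proof gives two further conclusions. One is joint convergence at several levels $\lambda$. The other is the local structure (2) of the light points, which [ABL] leaves untreated.

Several ideas are borrowed. Deconvolving the Ray–Knight identity comes from [AB]. The time shift by $Y$, the Gamma representation of the holding times, the construction of $\tilde\phi$ and the zero-average decomposition come from [ABL]. Lemma 2 follows Shamov's view of chaos [Sh]; joint convergence of the DGFF and its thick points also appears in [ABJL].

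**Conventions.** $N$ is always large. Constants $c,C$ do not depend on $N$ or on lattice points. We apply deterministic convergence theorems to limits in probability by passing to subsequences along which countably many given variables converge almost surely.

## 2. Two Gaussian lemmas

We use standard Green function estimates [B1, Lecture 1]. First,
$$G_N(x,y)\le g\log\frac N{1+|x-y|}+C,\qquad G_N(\lfloor Nx\rfloor,\lfloor Ny\rfloor)\to\widehat G(x,y),\tag{5}$$
where the convergence is locally uniform off the diagonal. Second, for fixed $z,w$ and uniformly for $x/N$ in a compact subset of $D$,
$$G_N(x,x)=g\log N+O(1),\qquad G_N(x+z,x+w)=G_N(x,x)-\mathfrak a(z-w)+o(1).\tag{6}$$

For a lattice field $\varphi$ and a polynomial $p$, write $\langle\varphi,p\rangle=N^{-2}\sum_{x\in D_N}\varphi_x\,p(x/N)$. By (5), these pairings of the DGFF converge jointly in law to those of $\Phi$. The pairings $\langle\Phi,p\rangle$ determine $\Phi$, because polynomials are dense in $L^2(D)$.

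**Lemma 1.** *Let $\lambda\ne0$ and $\hat a\sim2\sqrt g\,\lambda\log N$. There are $\gamma_N\to|\gamma|$ such that, for all $x\in D_N$ and $k\in\mathbb R$,*
$$P\big(\epsilon(h_x-\hat a)\ge k\big)\le P\big(h_x^2\ge\hat a^2+2|\hat a|k\big)\le C\frac{K_N}{N^2}(1+|k|)e^{-\gamma_Nk}.$$

*Proof.* The first inequality holds because $h^2\ge\hat a^2+2\hat a(h-\hat a)$.

By (5), $\operatorname{Var}h_x\le V:=g\log N+C$. Hence $P(h_x^2\ge2Vy)\le C(1+y_+)^{-1/2}e^{-y}$ for all real $y$. Take $y=y_0+\gamma_Nk$, with $y_0=\hat a^2/(2V)$ and $\gamma_N=|\hat a|/V$. The claim follows from
$$1+y_0\le(1+y_+)(1+\gamma_N|k|),\qquad(1+y_0)^{-1/2}e^{-y_0}\le CK_N/N^2.\qquad\square$$

**Lemma 2.** *In the setting of Theorem BL, suppose that the DGFFs $h=h^N$ are coupled with $\Phi$ so that $\langle h,p\rangle\to\langle\Phi,p\rangle$ in probability for every polynomial $p$. Let $f\in C_c(D)$, and let $F$ be continuous with $|F(v)|\le Ce^{-cv_0^2}$. Then*
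$$\eta_N(f\otimes F)\to M_\gamma(f)\,m_\gamma(F)\quad\text{in }L^1.$$

*Proof.* We may take $f\ge0$. First let $F=F^0\ge0$ be a compactly supported function of $v_0$ alone, with $m_\gamma(F^0)=1$. Put $A_N=\eta_N(f\otimes F^0)$ and $A=M_\gamma(f)$.

Let $\Xi$ be a bounded continuous function of finitely many pairings with polynomials $p_i$. Put $c_i(x)=\langle G_N(x,\cdot),p_i\rangle$. Conditioning on $h_x=\hat a+v$ gives $\langle h,p_i\rangle$ the mean $(\hat a+v)c_i(x)/G_N(x,x)$. It reduces the covariances by $c_i(x)c_j(x)/G_N(x,x)=o(1)$. Since $\hat a/G_N(x,x)\to\gamma$, estimates (5) and (6) give
$$E\big[\Xi(h)\mid h_{\lfloor Nx\rfloor}=\hat a+v\big]\to E\,\Xi\big(\Phi+\gamma\widehat G(x,\cdot)\big),$$
locally uniformly in $(x,v)\in D\times\mathbb R$. The mean measures of $\eta_N$ converge by Theorem BL. Therefore
$$E[A_N\Xi(h)]\to\int f(x)\,E\,\Xi\big(\Phi+\gamma\widehat G(x,\cdot)\big)\,EM_\gamma(dx)=E[A\,\Xi(\Phi)].$$
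The last equality is the Cameron–Martin identity for subcritical chaos [Sh, BP].

By uniform integrability of $A_N$, we may replace $\Xi(h)$ by $\Xi(\Phi)$ on the left. By approximation, $E[A_N\Xi(\Phi)]\to E[A\,\Xi(\Phi)]$ then holds for every bounded measurable $\Xi$.

Take $\Xi=(1+A)^{-1/2}$. Theorem BL also gives $E\sqrt{1+A_N}\to E\sqrt{1+A}$. Hence
$$E\,\frac{(\sqrt{1+A_N}-\sqrt{1+A})^2}{\sqrt{1+A}}=E\frac{1+A_N}{\sqrt{1+A}}-2E\sqrt{1+A_N}+E\sqrt{1+A}\longrightarrow0.$$
So $A_N\to A$ in probability, and therefore in $L^1$.

If $F$ vanishes for large $|v_0|$, apply Theorem BL to $f\otimes(F-m_\gamma(F)F^0)$. It shows that $\eta_N(f\otimes F)-m_\gamma(F)A_N\to0$ in $L^1$. The general case follows by truncation and Lemma 1. $\square$

## 3. The coupling

Start the walk at $\varrho$. Label its successive excursions from $\varrho$ by the successive points of an independent Poisson process of rate $\deg\varrho$ on $[0,\infty)$. For an interval $I$, let $\ell_I(x)$ be one quarter of the number of visits to $x\in D_N$ made by excursions with label in $I$.

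Given the labelled walk, let $4\Gamma_I(x)$ be a sum of $4\ell_I(x)$ standard exponentials, all independent. Let $h$ be an independent DGFF. Then $\Gamma_I$ is distributed as the local time of the continuous-time walk when its local time at $\varrho$ reaches $|I|$.

The second Ray–Knight theorem [EKMRS] states that $\Gamma_I+\frac12h^2$ has the law of $\frac12(h+r_I)^2$, where $r_I=\sqrt{2|I|}$. Sampling the missing signs from their conditional law, we obtain a DGFF $\tilde h$ such that
$$\Gamma_I+\tfrac12h^2=\tfrac12(\tilde h+r_I)^2\quad\text{on }D_N.\tag{7}$$

Taking means and Laplace transforms at a single point gives $E\ell_I(x)=|I|$ and
$$E(1+s/4)^{-4\ell_I(x)}=\exp\Big(-\frac{s|I|}{1+sG_N(x,x)}\Big),\qquad s>0.\tag{8}$$

Next, rewrite (7) as
$$\ell_I-|I|-r_I\tilde h=(\ell_I-\Gamma_I)+\tfrac12(\tilde h^2-h^2).$$
Given the walk, the variables $\ell_I(x)-\Gamma_I(x)$ are independent and centred, with variance $\ell_I(x)/4$. The pairings $\langle h^2,p\rangle$ and $\langle\tilde h^2,p\rangle$ have the same mean. By (5), their variance is at most $C_pN^{-4}\sum_{x,y}G_N(x,y)^2\le C_p$. Thus
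$$\big\|\langle\ell_I-|I|,p\rangle-r_I\langle\tilde h,p\rangle\big\|_{L^2}\le C_p\qquad\text{whenever }|I|\le N^2.\tag{9}$$

Put $r=\sqrt{2t_N}$. By (9), the variables $\langle\ell_{[0,t_N]}-t_N,p\rangle/r$, indexed by the monomials $p$, converge jointly in law to $\langle\Phi,p\rangle$. Use Skorokhod's theorem to realise this convergence almost surely. Then sample each labelled walk from its conditional law given these variables.

This is the coupling of the theorem. Let $\mathcal G$ be the $\sigma$-field generated by $\Phi$ and all the labelled walks. From now on, the exponentials and the field $h$ in (7) are independent of $\mathcal G$.

A *window* is an interval
$$I=I(\tau,\tau')=[\tau r,\ t_N+\tau'r],\qquad\text{with }\tau\ge0\text{ and }\tau'\in\mathbb R\text{ fixed.}$$
Write $\Delta=\tau'-\tau$, so that $r_I=r+\Delta+o(1)$. A window differs from $[0,t_N]$ by two intervals of length $O(r)$. By (9), each contributes $O(\sqrt r)$ in $L^2$ to the centred pairings. So for every window,
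$$\langle\ell_I-|I|,p\rangle/r\to\langle\Phi,p\rangle\quad\text{and}\quad\langle\tilde h,p\rangle\to\langle\Phi,p\rangle\quad\text{in probability.}\tag{10}$$

## 4. The limit for a fixed window

Let $\zeta_N^I$ be $\zeta_N$ with $L$ replaced by $\ell_I$, keeping $a_N$ and $W_N$ unchanged. In this section $u$ is also defined from $\ell_I$.

**Proposition 3.** *For every window $I$ and every test function $H$,*
$$\zeta_N^I(H)\to e^{\gamma\Delta}(M_\gamma\otimes\mu)(H)\quad\text{in probability.}$$

Put $b=\sqrt{2a_N}$, $\hat a=b-r_I$ and $v=\tilde h-\hat a$. Then $\hat a\sim2\sqrt g\,\lambda\log N$. Since $r_I=r+\Delta+o(1)$, we have
$$K_N/W_N\to e^{\gamma\Delta}\ \text{ in (A)},\qquad K_N\sqrt{\log N}/W_N\to e^{\gamma\Delta}\ \text{ in (B)}.$$

Fix $0\le f\in C_c(D)$, and put $A=e^{\gamma\Delta}M_\gamma(f)$ and $\nu_N=\zeta_N^I(f\otimes\cdot)$. By (10), Lemma 2 applies to $\tilde h$. Its limit is $\mathcal G$-measurable, and conditional expectation is a contraction of $L^1$. Therefore, for $F$ as in Lemma 2,
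$$\boxed{\ \frac1{K_N}\sum_xf(x/N)\,E\big[F(v_{x+\Lambda})\mid\mathcal G\big]\longrightarrow M_\gamma(f)\,m_\gamma(F)\quad\text{in }L^1.\ }\tag{11}$$

Sections 4.1 and 4.2 deduce from (11) that
$$\nu_N(F)\to A\,\mu(F)\quad\text{in probability, for all }F\in C_c(\mathbb R^\Lambda).\tag{12}$$
Section 4.3 passes to general test functions.

### 4.1 Light and avoided points

Here $b=0$, so (7) reads $\frac12v^2=\Gamma_I+\frac12h^2$. Hence
$$E[F_s(v_{x+\Lambda})\mid\mathcal G]=\Pi_s(u_{x+\Lambda})\,EF_s(h_{x+\Lambda}).$$
By (6), the law of $h_{x+\Lambda}$ given $h_x=y$ tends to that of $(y-\phi_z)_{z\in\Lambda}$. Also $2\pi G_N(x,x)\sim\log N$. Dominated convergence in $y$ gives
$$\sqrt{\log N}\,EF_s(h_{x+\Lambda})\to m_0(F_s),$$
uniformly for $x/N\in\operatorname{supp}f$. So (11) becomes
$$\nu_N(\Pi_s)\to A\,m_\gamma(F_s)/m_0(F_s)\quad\text{in }L^1.$$

The left side is a power series with nonnegative coefficients in the variables $(1+s_z/4)^{-1}\in(0,1)$. Apply the continuity theorem for generating functions, first to its expectation. This shows that the measure $\mu$ in (2) exists. Applied along almost surely convergent subsequences, with $s$ rational, the same theorem gives (12).

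Letting $s_z\downarrow0$ in (2), for $z\neq0$, shows that the measures $\mu$ are consistent as $\Lambda$ varies. We also record that (8) with $s=1$, Markov's inequality and (5) give
$$P(u_x\le k)\le C_kW_N/N^2\qquad(x\in D_N).\tag{13}$$

### 4.2 Thick and thin points

Put $U=(\Gamma_I+\frac12h^2-a_N)/b$. By (7),
$$U=v+\frac{v^2}{2b}=u+\frac{\Gamma_I-\ell_I}b+\frac{h^2}{2b},\qquad\tilde h^2=\hat a^2+2\hat aU+\frac{r_I}bv^2.\tag{14}$$
Thus $U$ is close to $v$ where $v$ is bounded, and given $\mathcal G$ it equals $u$ plus noise.

Let $\kappa=\lim g\log N/b=1/(\alpha(\sqrt\theta+\lambda))$, and note that $\gamma\kappa<1$. Let $Q$ be the law of
$$\xi=\big(n_z+\tfrac\kappa2\mathcal N^2\big)_{z\in\Lambda},$$
where $\mathcal N$ is a standard normal independent of $(n_z)$.

Suppose that $u_{x+\Lambda}$ stays bounded and $x/N\in\operatorname{supp}f$. Given $\mathcal G$, the variables $(\Gamma_I-\ell_I)/b$ on $x+\Lambda$ are independent and asymptotically normal, with variances $\ell_I/(4b^2)\to\frac18$. By (6), $h_x/\sqrt b$ tends in law to $\sqrt\kappa\,\mathcal N$, while $h_{x+z}-h_x$ has bounded variance. So for $F\in C_c(\mathbb R^\Lambda)$, uniformly in this range,
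$$E[F(U_{x+\Lambda})\mid\mathcal G]=\bar F(u_{x+\Lambda})+o(1),\qquad\text{where }\bar F(u)=EF(u+\xi).\tag{15}$$

**Step 1: tail bounds.** By the central limit theorem, a sum of standard exponentials lies on a prescribed side of its mean with probability at least $c$, uniformly in the number of terms. Also $P(h_x^2\le2b)\ge c$ by (5). Hence $P(\epsilon U_x\ge\epsilon u_x-1\mid\mathcal G)\ge c$. The last identity in (14) and Lemma 1 now give, for all $x\in D_N$ and $k\in\mathbb R$,
$$P(\epsilon u_x\ge k)\le CP(\epsilon U_x\ge k-1)\le C\frac{W_N}{N^2}(1+|k|)e^{-\gamma_Nk}.\tag{16}$$

Choose $\beta$ with the sign of $\gamma$ such that $|\beta|>|\gamma|$ and $\beta\kappa<1$. Put $\beta_N=-4b\log(1-\beta/(4b))=\beta+O(1/b)$. Since $\ell_I=b^2/2+bu$,
$$E[e^{\beta U_x}\mid\mathcal G]=e^{(\beta_N-\beta)b/2}\big(1-\beta G_N(x,x)/b\big)^{-1/2}e^{\beta_Nu_x}\le Ce^{\beta_Nu_x}.$$
For fixed $k$, it follows that $P(|U_x|\le k\mid\mathcal G)\le C\min(1,e^{\beta_Nu_x})$. Split according to $j=\lfloor\epsilon u_x\rfloor$ and use (16). For $R\ge1$ this gives
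$$\frac1{W_N}\sum_xP(|U_x|\le k,\ |u_x|>R)\le C\sum_{|j|\ge R-1}\min(1,e^{|\beta_N|j})(1+|j|)e^{-\gamma_Nj}\le Ce^{-cR}.\tag{17}$$

**Step 2: the convolution equation.** Let $F\ge0$ be continuous and supported in $[-k,k]^\Lambda$. We first check that $v$ can be replaced by $U$ in (11).

Call $y$ *bad* if $|U_y|\le k$ and $|v_y|>2k$. Since $2bU=v(v+2b)$, a bad point has $|v_y+2b|<b$, and so $|v_y|>b$. By (14), it then has $\tilde h_y^2\ge\hat a^2+c(\log N)^2$. By Lemma 1, the expected number of bad points is $o(K_N)$.

Suppose that $x+\Lambda$ contains no bad point and that $F(U_{x+\Lambda})$ or $F(v_{x+\Lambda})$ is nonzero. Then $|v|\le2k$ and $|U-v|\le2k^2/b$ on $x+\Lambda$. By Lemma 1, the expected number of such $x$ is $O(K_N)$. Since $F$ is uniformly continuous, the replacement costs $o(1)$ in $L^1$.

Take cutoffs $0\le\chi_R\uparrow1$ in $C_c(\mathbb R^\Lambda)$, with $\chi_R=1$ on $[-R,R]^\Lambda$. By (17), inserting the factor $\chi_R(u_{x+\Lambda})$ in the sum costs at most $Ce^{-cR}$ in $L^1$. Then (15), with (16) to sum the errors, gives
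$$\limsup_NE\big|\nu_N(\chi_R\bar F)-A\,m_\gamma(F)\big|\le Ce^{-cR}.$$

By (16), the random measures $\nu_N$ are tight in the vague topology. Let $(\nu,A)$ be a subsequential limit in law of $(\nu_N,A)$. Fatou's lemma, followed by monotone convergence as $R\to\infty$, gives $\nu(\bar F)=A\,m_\gamma(F)$ almost surely. Using countably many $F$, we obtain
$$\nu*Q=A\,m_\gamma\quad\text{a.s.}$$
Lemma 4 below gives $\nu=A\mu$. This holds for every subsequential limit, so $\nu_N(F)-A\mu(F)\to0$ in law. That is (12).

**Lemma 4.** *The field $\tilde\phi$ exists, and the measure $\mu$ in (1) is the only Radon measure with $\mu*Q=m_\gamma$.*

*Proof.* Let $(c_z)$ be finitely supported with sum zero. The Fourier formula for $\mathfrak a$ gives
$$\operatorname{Var}\sum_zc_z\phi_z=\int_{[-\pi,\pi]^2}\frac{|\sum_zc_ze^{ik\cdot z}|^2}{4-2\cos k_1-2\cos k_2}\frac{dk}{(2\pi)^2}\ge\frac18\sum_zc_z^2=\operatorname{Var}\sum_zc_z(n_0-n_z).$$
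Both fields vanish at $0$, so the condition $\sum c_z=0$ is no restriction. The difference of their covariances is therefore positive semidefinite, and $\tilde\phi$ exists.

The constant in (1) is the reciprocal of $Ee^{\gamma\xi_0}=e^{\gamma^2/16}(1-\gamma\kappa)^{-1/2}$. Shifting the integration variable by $\xi_0$ gives
$$(\mu*Q)(F)=\int e^{-\gamma v}\,E\Big[\frac{e^{\gamma\xi_0}}{Ee^{\gamma\xi_0}}\,F\big((v-\psi_z-n_0+n_z)_z\big)\Big]dv.$$
The weight shifts $n_0$ by $\gamma/8$. Under it, $(\psi_z+n_0-n_z)_z$ has the law of $\phi+\gamma\mathfrak a$. Hence $\mu*Q=m_\gamma$.

Now suppose that $\nu*Q=m_\gamma$. Multiply each measure by $e^{\gamma u_0}$, and denote the result by a prime. Then $\nu'*Q'=\mu'*Q'=m_\gamma'$. For every unit cube $B$,
$$\nu'(B)\,Q'([-1,1]^\Lambda)\le m_\gamma'\big(B+[-1,1]^\Lambda\big)\le3,$$
and the same holds for $\mu'$. So for $\varphi\in C_c(\mathbb R^\Lambda)$, the function $w=\varphi*(\nu'-\mu')$ is bounded and continuous, and $w*Q'=0$.

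The measure $Q'$ has an integrable density. Its Fourier transform is
$$\exp\Big(\tfrac1{16}\Big[(\gamma+i\omega_0)^2-\sum_{z\ne0}\omega_z^2\Big]\Big)\Big(1-\kappa\gamma-i\kappa\sum_z\omega_z\Big)^{-1/2},$$
which never vanishes. By Wiener's theorem [Ru, Chapter 9], convolution with such a density is injective on $L^\infty$. So $w=0$ for every $\varphi$, and $\nu=\mu$. $\square$

### 4.3 General test functions

By (12), $\zeta_N^I$ converges vaguely on $D\times\mathbb R^\Lambda$, in probability, to $e^{\gamma\Delta}M_\gamma\otimes\mu$. Put
$$H_k(x,u)=\min\big(1,(\epsilon u_0+k)_+\big).$$
The bounds (13) and (16) hold uniformly over $x\in D_N$. So no mass of $H_k\zeta_N^I$ escapes to $\partial D$ or to $\epsilon u_0=+\infty$. The case $\Lambda=\{0\}$ and the consistency of $\mu$ therefore give Proposition 3 for $H=H_k$.

Vague convergence together with convergence of total masses implies weak convergence. So the finite measures $H_k\zeta_N^I$ converge weakly. Every test function satisfies $H=HH_k$ for some $k$, and Proposition 3 follows. $\square$

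## 5. Fixed time and arbitrary starting point

Let $S$ be the first time the walk from $\varrho$ hits $x_N$. By the strong Markov property, its path during
$$J=\{S,\dots,S+T_N\}$$
is a walk of $T_N$ steps from $x_N$. We define $L$ and $\zeta_N$ from this path.

Let $\tau_Nr$ be the label of the excursion containing time $S$. Letting $s\to\infty$ in (8) shows that this label is exponential with mean $G_N(x_N,x_N)\le Cr$. Hence $(\tau_N)$ is tight.

The excursions with label in a window $I$ occupy a block $B(I)$ of consecutive times, where each excursion includes its initial visit to $\varrho$. The length $|B(I)|$ equals $4\sum_x\ell_I(x)$ plus a Poisson variable of mean $|I|\deg\varrho$. Thus
$$|B(I)|=d_N|I|+4N^2\langle\ell_I-|I|,1\rangle+O_P(Nr).$$
Since $d_N\sim4N^2|D|$, (10) gives
$$\frac{|B(I)|-T_N}{d_Nr}\to\Delta+Y\quad\text{in probability.}\tag{18}$$

Fix $\delta>0$ and integers $j\ge0$ and $k$. Work on the event
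$$\tau_N\in[j\delta,(j+1)\delta),\qquad-Y\in[k\delta,(k+1)\delta),$$
and consider the two windows
$$I^-=I\big((j+1)\delta,(j+k-1)\delta\big),\qquad I^+=I\big(j\delta,(j+k+3)\delta\big).$$
By (18), the following hold outside an event of probability $o(1)$.

- $B(I^+)$ starts no later than $S$. It contains the block of $I((j+1)\delta,(j+k+3)\delta)$, which starts after $S$ and is longer than $T_N$. So $J\subset B(I^+)$.
- $B(I^-)$ starts after $S$. It lies in the block of $I(j\delta,(j+k-1)\delta)$, which starts no later than $S$ and is shorter than $T_N$. So $B(I^-)\subset J$.

Consequently
$$\ell_{I^-}\le L\le\ell_{I^+}.\tag{19}$$
For both windows, $\Delta$ is within $3\delta$ of $-Y$.

Let $H\ge0$ be a test function that is nondecreasing in every $\epsilon u_z$. By (19), $\zeta_N(H)$ lies between $\zeta_N^{I^-}(H)$ and $\zeta_N^{I^+}(H)$. By tightness, finitely many pairs $(j,k)$ cover all but an arbitrarily small probability. So Proposition 3 gives
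$$\big|\zeta_N(H)-e^{-\gamma Y}(M_\gamma\otimes\mu)(H)\big|\le(e^{3|\gamma|\delta}-1)\,e^{-\gamma Y}(M_\gamma\otimes\mu)(H)+o_P(1).$$
Letting $\delta\to0$ proves (3) for these monotone test functions, and in particular for each $H_k$.

Now consider $f(x)\prod_zF_z(u_z)$, with $f\in C_c(D)$ and $F_z\in C_c^1(\mathbb R)$. Split $f$ into its positive and negative parts. Split each $F_z$, as a function of $\epsilon u_z$, into its positive and negative variation. This writes the product as a linear combination of monotone test functions.

Such products determine vague convergence. Together with the convergence for $H_k$, the last paragraph of Section 4.3 gives (3) for every test function. $\square$

## 6. Identification of the limit

**Proof of (4).** Let $\gamma>0$. Take DGFFs $h$ coupled with $\Phi$ as in Lemma 2; they exist by (10). Let $Y_N$ be the average of $h$ over $D_N$, and put $\mathfrak d_N(x)=\operatorname{Cov}(h_x,Y_N)/\operatorname{Var}Y_N$. Then $Y_N\to Y$ in probability. By (5), the functions $\mathfrak d_N$ are uniformly bounded, and $\mathfrak d_N(\lfloor N\cdot\rfloor)\to\mathfrak d$ locally uniformly.

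The field $h-\mathfrak d_NY_N$ is independent of $Y_N$, and has the law of $h$ conditioned to have sum zero. Take $\Lambda=\{0\}$. The level-set measure of this field is the image of $\eta_N$ under the shift $v\mapsto v-\mathfrak d_NY_N$. By Lemma 2, it converges in probability to
$$e^{-\gamma\mathfrak d(x)Y}M_\gamma(dx)\otimes e^{-\gamma v}dv.$$
Lemma 1 rules out escape of mass to $\partial D$ or to $v=+\infty$.

Thus $Z^{D,0}_\lambda$ exists, and $\mathfrak c(\lambda)Z^{D,0}_\lambda=e^{-\gamma\mathfrak dY}M_\gamma$. It is independent of $Y$, because independence passes to limits. This proves (4) for $\gamma>0$. For $\gamma<0$, replace $\Phi$ by $-\Phi$. The theorem is proved. $\square$

The remaining results stated in Section 2 of [ABL] now follow quickly.

**Local structure of avoided points (their Theorem 2.8).** Let $\mu^0$ be the restriction of the measure (2) to $\{u_0=0\}$. Letting $s_0\to\infty$ in (2) gives
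$$\mu^0(\Pi_s)=\frac{EF_s(\phi+\gamma\mathfrak a)}{EF_s(\phi)}.\tag{20}$$
So the measures $\mu^0$ are consistent probability measures. They define a law on $(\frac14\mathbb N_0)^{\mathbb Z^2}$, which by (3) is the local law at an avoided point.

To name this law, let $\mathcal L$ be the occupation field of two-dimensional random interlacements at level $\pi\theta$, independent of $\phi$. In our normalisation, Rodriguez's pinned isomorphism theorem [Ro] states that
$$\mathcal L+\tfrac12\phi^2\overset{\rm law}=\tfrac12(\phi+\alpha\sqrt\theta\,\mathfrak a)^2.$$
So the right side of (20) is the Laplace transform of $\mathcal L$. The left side is the Laplace transform of a sample of $\mu^0$ after each visit is given an independent exponential duration.

This is the property that defines $\nu_\theta^{\rm RI,dis}$ in [ABL]. It determines the generating function, and hence the law. Adding independent samples gives existence at all levels.

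**Uniqueness in their Theorem 2.2.** Convergence and the decomposition were proved above. For uniqueness, let $Z$ be any finite random measure independent of $Y$, and let $0\le f\in C_c(D)$. The function $w(y)=E\exp(-Z(e^{\gamma\mathfrak dy}f))$ is bounded and continuous. The law of $e^{\gamma\mathfrak dY}Z$ determines its Gaussian convolution $y\mapsto Ew(y+Y)$. By Wiener's theorem it determines $w(0)$, and hence the law of $Z$.

**Extreme values (their Theorem 2.1).** Since $M_\gamma(D)>0$ almost surely [BL, Theorem 2.3], thick or thin points exist with probability tending to one for each $\lambda$ in regime (A).

The proof of (16) does not use $|\lambda|<1$. If $|\lambda|>1$ and $\lambda>-\sqrt\theta$, then $W_N\to0$. So (16) and (19) show that, with probability tending to one, no point has $\epsilon u_x\ge0$. Hence, in probability,
$$\frac{\max_{D_N}L}{(\log N)^2}\to2g(\sqrt\theta+1)^2,\qquad\frac{\min_{D_N}L}{(\log N)^2}\to2g\big((\sqrt\theta-1)_+\big)^2.$$

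## References

Theorem numbers refer to the arXiv versions.

- **[AB]** Y. Abe, M. Biskup, *Exceptional points of two-dimensional random walks at multiples of the cover time*, Probab. Theory Related Fields (2022). arXiv:1903.04045.
- **[ABL]** Y. Abe, M. Biskup, S. Lee, *Exceptional points of discrete-time random walks in planar domains*, Electron. J. Probab. 28 (2023). arXiv:1911.11810.
- **[ABJL]** É. Aïdékon, N. Berestycki, A. Jego, T. Lupu, *Multiplicative chaos of the Brownian loop soup*. arXiv:2107.13340.
- **[BP]** N. Berestycki, E. Powell, *Gaussian free field and Liouville quantum gravity*. arXiv:2404.16642.
- **[B1]** M. Biskup, *Extrema of the two-dimensional discrete Gaussian free field*. arXiv:1712.09972.
- **[B2]** M. Biskup, *Extremal properties of the random walk local time*. arXiv:2502.09853.
- **[BL]** M. Biskup, O. Louidor, *On intermediate level sets of two-dimensional discrete Gaussian free field*, Ann. Inst. Henri Poincaré Probab. Stat. 55 (2019). arXiv:1612.01424.
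- **[EKMRS]** N. Eisenbaum, H. Kaspi, M. B. Marcus, J. Rosen, Z. Shi, *A Ray–Knight theorem for symmetric Markov processes*, Ann. Probab. 28 (2000), 1781–1796.
- **[LS]** O. Louidor, S. Saglietti, *A limit in law for the cover time and last visited vertex of wired planar domains*. arXiv:2602.21277.
- **[Ro]** P.-F. Rodriguez, *On pinned fields, interlacements, and random walk on $(\mathbb Z/N\mathbb Z)^2$*, Probab. Theory Related Fields (2019), 1265–1299. arXiv:1705.01934.
- **[Ru]** W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
- **[Sh]** A. Shamov, *On Gaussian multiplicative chaos*, J. Funct. Anal. 270 (2016).
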